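# Growth Exponents and Invariant Distributions in Laplacian Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the exponent $D$ in the law $t\sim R^D$, which relates the area of a Hele-Shaw droplet to its size, is the scaling weight of a stationary distribution of interfaces and belongs to the discrete spectrum of a conformal field theory. We determine what stationarity and scaling imply for the full problem, without passing to the Korteweg-de Vries limit. For every $0<D<2$ we construct an exact solution with exponent $D$ which is analytic and simply connected for all time. Under a bound on the curvature, the possible exponents fill exactly the interval $[3/2,2]$, so that Kesten's bound is attained. We also classify the stationary, dilation covariant distributions. Their weight bounds the growth exponent from above but does not determine it.

## 1 Introduction

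### 1.1 Laplacian Growth

Air pumped into a thin layer of oil forms a droplet $K$, bounded by an interface $\mathcal C$. Without surface tension, the pressure in the oil is proportional to the Green function $G$ of the exterior of $K$, normalized by $G=\log|z|+O(1)$ at infinity. The interface moves with normal velocity
$$v_n=\tfrac12|\nabla G|. \tag{1.1}$$
In these units the time $t$ is the area of $K$ divided by $\pi$. Throughout, an interface is an analytic Jordan curve surrounding the origin, and $R=\max_{K}|z|$. The growth exponent of a solution is
$$D=\lim_{t\to\infty}\frac{\log t}{\log R},$$
when this limit exists. Experiments give $D\approx1.7$ [1]. For the related process of diffusion limited aggregation, Kesten proved the bound $D\ge3/2$ [2]; see [3] for a recent account.

Equation (1.1) is ill posed, and its solutions often end in a cusp. The familiar solutions in the plane that exist for all time all have $D=2$. They are the ellipses [4], the logarithmic solutions [5] and the self-similar fingers in a wedge [6]. Abanov, Mineev-Weinstein and Zabrodin [7] reduced solutions whose Schwarz function has general branch cuts to a nonlinear integral equation. Our solutions are of this multi-cut type. Narrow arms with $D=5/3$ were found by Almgren, Dai and Hakim [8], numerically and by formal asymptotics, in the presence of anisotropic surface tension. We know of no earlier exact global solution of (1.1) with $D<2$.

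### 1.2 The Distribution of Interfaces

Bettelheim [9] posed the problem of finding $D$ as that of finding a distribution $P$ of interfaces with two properties: it is invariant under the evolution, and it obeys $P(R)\,dR=dR^{\Delta}$. He took these properties together to be equivalent to the growth law with $D=\Delta$.

In the narrow finger limit, where the growth is governed by the Korteweg-de Vries hierarchy, he argued heuristically that squared form factors of conformal field theory have both properties, with $\Delta$ a conformal weight. This suggests a discrete set of exponents, which contains $12/7$. He stressed that the proposal was tentative, and that a satisfactory treatment should start from the full problem. Other links to conformal field theory have since been proposed for stochastic growth [10].

### 1.3 Preview of the Paper

We treat the full problem and prove the following.

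1. **Every exponent occurs.** Let $0<D<2$ and $0<\kappa<1$. There is a solution of (1.1), defined for $0<t<\infty$ and starting from a point, whose only non-zero Richardson moments are
$$t_{4j}=\frac{(-1)^{j-1}}{\pi j}\left(\frac1{4j-2}-\frac{\kappa}{4j-D}\right),\qquad j\ge1. \tag{1.2}$$
With $B$ the Euler beta function, it obeys
$$\lim_{t\to\infty}\frac t{R^D}=\tau\equiv\frac{4\kappa}{D\sin(\pi D/4)\,B(D/4,1/2)}. \tag{1.3}$$
The area of the droplet within distance $r$ of the origin is comparable to $r^D$ for all $1\le r\le R$.

2. **The tip is the same for every exponent.** This droplet has four arms. On any window $R-x=o(R)$ around the tip on the positive axis,
$$y^2=2\rho\,(R-x)(1+o(1)),\qquad \rho=\tfrac18\tau^2D^2R^{2D-3}. \tag{1.4}$$
For $t\geq1$, the absolute curvature of the whole interface is at most $C\max(1,R^{3-2D})$.

3. **Kesten's bound is sharp.** The growth exponents of global solutions whose curvature stays bounded as $t\to\infty$ form exactly the interval $[3/2,2]$.

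4. **The weight is not the growth exponent.** Every stationary distribution of weight $\Delta\ne2$, as defined in section 6, has the explicit form (6.2). Almost all of its trajectories obey $t=o(R^\Delta)$. Conversely, whenever $0<D<\Delta<2$, there is such a distribution all of whose trajectories have growth exponent $D$.

Section 2 collects known material. Section 3 constructs the solutions and section 4 finds their asymptotics. Together with the two appendices, this proves results 1 and 2. Sections 5 and 6 prove results 3 and 4.

We write $z=x+iy=re^{i\theta}$. Positive constants $c,C$ may depend on $D$ and $\kappa$, and do not depend on $t$ unless we say so.

## 2 Conserved Quantities and Equilibrium Measures

### 2.1 Richardson Moments

Let $f$ be the conformal map from $|w|>1$ onto the exterior of $K$, with $f'(\infty)>0$. The Schwarz function $S$ is the analytic function which equals $\bar z$ on $\mathcal C$. The moments
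$$t_k=\frac1{2\pi ik}\oint_{\mathcal C}S(z)\,z^{-k}\,dz,\qquad k\ge1,$$
are conserved by (1.1) [11]. An analytic interface has a unique analytic evolution for a short time in each direction [12].

### 2.2 Droplets in an External Potential

We use the following standard facts [13, Ch. I], [14]. Let $Q$ be continuous on $\mathbb C$, with $Q/\log|z|\to\infty$. For $t>0$, let $U_t$ be the largest subharmonic minorant of $Q$ which is at most $2t\log|z|+O(1)$ at infinity. Then
$$U_t(z)=2\int\log|z-z'|\,d\mu_t(z')+\text{const},$$
where $\mu_t$ is a positive measure of mass $t$, supported in the compact set $K_t=\{U_t=Q\}$. Both $U_t$ and $K_t$ increase with $t$, and both have the symmetries of $Q$. If $\nabla^2Q=4$ near $K_t$, then $U_t$ is $C^1$ and $\mu_t$ is $1/\pi$ times area measure on $K_t$.

These facts do not make $K_t$ connected or smooth. The main work is to prove that, for a suitable $Q$, it is both at all times.

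## 3 Four-Armed Solutions

### 3.1 The Potential

Define
$$b(s)=\begin{cases}s^2,&s\le1,\\ \kappa s^D,&s>1,\end{cases}\qquad m(s)=s^2-b(s).$$
Thus $0<b(s)\le s^D$, while $m=0$ for $s\leq1$ and $m\ge(1-\kappa)s^2$ for $s>1$. We take
$$Q(z)=|z|^2-\frac2\pi\int_1^\infty\log\left|1+\frac{z^4}{s^4}\right|m(s)\frac{ds}s. \tag{3.1}$$
This function is continuous and has the symmetries of a square. It obeys $\nabla^2Q=4$ except on the four diagonal rays $\Gamma=\{z:z^4\le-1\}$, which carry a negative line charge. By symmetry it suffices to work in the sector
$$\Sigma=\{0<\theta<\pi/4\},$$
whose sides we call the axis and the diagonal.

Put
$$V(z)=\frac4\pi\int_1^\infty\frac{z^4\,m(s)}{s^4+z^4}\frac{ds}s,\qquad H(z)=\frac4\pi\int_0^\infty\frac{z^4\,b(s)}{s^4+z^4}\frac{ds}s .$$
Then $z\partial Q=|z|^2-V$. In $\Sigma$, both $\operatorname{Im}V$ and $\operatorname{Im}H$ are non-negative. They vanish on the axis. On the diagonal they take the values $m(r)$ and $b(r)$, respectively, for $r\neq1$.

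If the density $b$ is replaced by $s^p$ with $0<p<4$, the second integral equals $z^p/\sin(\pi p/4)$ for $|\theta|<\pi/4$. The case $p=2$ gives, in this sector,
$$V=z^2-H,\qquad Q=2y^2+q,\qquad q(z)\equiv\frac2\pi\int_0^\infty\log\left|1+\frac{z^4}{s^4}\right|b(s)\frac{ds}s. \tag{3.2}$$
The case $p=D$ gives
$$H=\frac{\kappa z^D}{\sin(\pi D/4)}+H_1,\qquad H_1\equiv\frac4\pi\int_0^1\frac{z^4(s^2-\kappa s^D)}{s^4+z^4}\frac{ds}s, \tag{3.3}$$
where $H_1$ is bounded for $|z|\ge2$, and likewise
$$q=A\operatorname{Re}z^D+O(\log(2+|z|)),\qquad A\equiv\frac{2\kappa}{D\sin(\pi D/4)}. \tag{3.4}$$
In particular $Q\ge c|z|^D$ at infinity, so section 2.2 applies.

The droplet $K_t$ never meets $\Gamma$. Indeed, let $z_0\in\Gamma$. Because of the line charge, the mean of $Q$ over a small circle of radius $\varepsilon$ around $z_0$ is at most $Q(z_0)+\varepsilon^2-c\varepsilon$. Since $U_t$ is a subharmonic minorant of $Q$, this forces $U_t(z_0)<Q(z_0)$. Consequently $K_t$ has area $\pi t$, and $\mu_t$ has density $1/\pi$ on it.

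### 3.2 Properties of the Droplet

Let $u=Q-U_t\geq0$. Using the symmetry of $K_t$, write
$$S_-\equiv\partial U_t,\qquad zS_-(z)=\frac1\pi\int_{K_t}\frac{z^4\,d^2z'}{z^4-z'^4}.$$
The function $zS_-$ is continuous, is real on both sides of $\Sigma$, and tends to $t$ at infinity. Extending the integral to the whole plane shows that
$$|zS_-(z)|\le C|z|^2. \tag{3.5}$$

The argument rests on two functions, both analytic in $\Sigma\setminus K_t$:
$$\Psi=V+zS_-,\qquad \Phi=z^2-\Psi=H-zS_-.$$
Since $z\partial u=|z|^2-\Psi$, and $\nabla u=0$ on $K_t$, we have
$$\operatorname{Im}\Psi=\tfrac12\partial_\theta u,\qquad \Phi(x)=\tfrac12x\,\partial_xu\ \text{ on the axis},\qquad \Psi=|z|^2\ \text{ on }K_t. \tag{3.6}$$

The following properties hold for every $t>0$. They are proved in appendix A.

1. **Positivity:** $\operatorname{Im}\Psi>0$ and $\operatorname{Im}\Phi>0$ in $\Sigma\setminus K_t$.
2. **Topology:** $K_t$ and its complement are connected. The droplet meets the axis in $[0,R]$ and contains a disc around the origin.
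3. **Analyticity:** $\partial K_t$ is an analytic Jordan curve, and $f$ extends conformally across the unit circle.
4. **Evolution:** The curves $\partial K_t$ solve (1.1), and $R\to0$ as $t\to0$.

By (3.6), the Schwarz function is $S=V/z+S_-$. Here $V$ is analytic on $K_t$, while $S_-$ is analytic outside $K_t$ and decays at infinity. Hence $V=\sum_k kt_kz^k$ near the origin. Expanding the integral which defines $V$ gives (1.2).

## 4 The Narrow Finger Limit

### 4.1 The Width of the Arms

In the first quadrant, the function
$$\tilde q(z)=\frac4\pi\int_0^\infty\log\left|1-\frac{iz^2}{s^2}\right|b(s)\frac{ds}s$$
is harmonic and non-negative, and it equals $Q$ on both bounding half-axes. As $U_t$ grows only logarithmically, the Phragmén-Lindelöf principle gives $U_t\le\tilde q$.

On $K_t\cap\overline\Sigma$ we have $U_t=2y^2+q$, and therefore
$$2y^2\le\tilde q-q=\frac2\pi\int_0^\infty\log\left|\frac{s^2-iz^2}{s^2+iz^2}\right|b(s)\frac{ds}s\le\frac{2r^D\sin D\theta}{D\cos(\pi D/4)}.$$
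In the last step we used that the kernel is non-negative and replaced $b$ by $s^D$. With this density $q$ becomes $2r^D\cos D\theta/(D\sin(\pi D/4))$. The function $\tilde q$ becomes the multiple of $r^D\cos D(\theta-\pi/4)$ which has the same values on the axis.

Since $\theta\le2y/r$ in $\Sigma$, we obtain
$$y\le Cr^{D-1},\qquad \theta\le Cr^{D-2}\qquad\text{on }K_t\cap\overline\Sigma. \tag{4.1}$$
It follows that $t\le CR^D$, so $R\to\infty$. Moreover, $K_t/R$ converges to $E_1$, where $E_a=[-a,a]\cup[-ia,ia]$ is a cross.

### 4.2 The Growth Law

Let $\hat\mu_t$ be the image of $R^{-D}\mu_t$ under $z\mapsto z/R$. Since $U_t(0)=Q(0)=0$,
$$R^{-D}U_t(Rz)=2\int\log|1-z/z'|\,d\hat\mu_t(z').$$
By (4.1), $\hat\mu_t$ gives the annulus $r_1\le|z|\le r_2$ a mass of at most $C(r_2^D-r_1^D)$. A disc of radius $\varepsilon$ therefore has mass at most $C\varepsilon^{\min(1,D)}$.

Thus every sequence $t\to\infty$ has a subsequence along which $\hat\mu_t$ converges weakly to a measure $\hat\mu$ on $E_1$, and the potentials converge locally uniformly to its potential $\hat U$. By (3.4),
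$$\hat U(x)=Ax^D\quad(0\le x\le1),\qquad \hat U(x)\le Ax^D\quad(x\ge1). \tag{4.2}$$

We identify $\hat\mu$ by superposing growing crosses, as in the formal calculation of [8]. The Green function of $E_a$ is $G^{(a)}(x)=\frac12\operatorname{arccosh}(x^2/a^2)$ for $x\ge a$. Its harmonic measure $\nu_a$ has density $x/(\pi\sqrt{a^4-x^4})$ on $(0,a)$. Put
$$\mu^*=\tau\int_0^1\nu_a\,d(a^D),\qquad U^*=2\tau\int_0^1G^{(a)}\,d(a^D).$$
For $0\le x\le1$, scaling and an integration by parts give
$$U^*(x)=\tau x^D\int_0^1\frac{2a^{D-1}\,da}{\sqrt{1-a^4}}=\frac\tau2B(D/4,1/2)\,x^D=Ax^D,$$
by the definition of $\tau$. For $x>1$,
$$Ax^D-U^*(x)=\tau\int_1^x\operatorname{arccosh}(x^2/a^2)\,d(a^D),$$
which is $O((x-1)^{3/2})$ as $x\downarrow1$. The density of $\mu^*$ at $X\in(0,1)$ is $2Y(X)/\pi$, where
$$Y(X)=\frac{\tau D}2\,X\int_X^1\frac{a^{D-1}\,da}{\sqrt{a^4-X^4}}\sim\frac{\tau D}2\sqrt{1-X}\quad\text{as }X\to1. \tag{4.3}$$

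The difference $\hat U-U^*$ is continuous, vanishes on $E_1$, is harmonic elsewhere and grows at most logarithmically. Hence it equals $2\varepsilon G^{(1)}$ for some real $\varepsilon$, and $\hat\mu=\mu^*+\varepsilon\nu_1$.

If $\varepsilon<0$, then $\hat\mu$ is negative near the tip, where the density of $\nu_1$ diverges. If $\varepsilon>0$, the inequality in (4.2) fails just beyond the tip, because $G^{(1)}(x)\sim\sqrt{x-1}$. So $\varepsilon=0$ and $\hat\mu_t\to\mu^*$. Comparing total masses proves (1.3).

For $1\le r\le R$, the area of $K_t\cap\{|z|\le r\}$ is at most $Cr^D$, by (4.1). It is at least $cr^D$, because this set contains the droplet of the earlier time at which $R$ was equal to $r$. This completes the proof of result 1.

### 4.3 The Korteweg-de Vries Region

Write $\zeta=\xi+i\varphi$ and
$$z(\zeta)=f(e^\zeta),\qquad \psi(\zeta)=\Psi(z(\zeta)),\qquad \omega(\zeta)=z(\zeta)-z(-\zeta).$$
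The interface is $z(i\varphi)=x(\varphi)+iy(\varphi)$. On it $z(-\zeta)=\overline{z(\zeta)}$, so analytic continuation gives
$$z(\zeta)z(-\zeta)=\psi(\zeta),\qquad z(\zeta)\,\omega(\zeta)=\Phi(z(\zeta)),\qquad\omega(i\varphi)=2iy(\varphi). \tag{4.4}$$
The first relation continues $z(\zeta)$ to the whole strip $|\varphi|<\pi/4$, with $\psi$ even.

For $\xi>0$ in this strip, the Carathéodory kernel theorem, Eq. (3.3) and the convergence of $\hat\mu_t$ give
$$\frac{z}{R}\to z_\infty\equiv\sqrt{\cosh2\zeta},\qquad \frac{\omega}{R^{D-1}}\to\frac{\kappa z_\infty^{D-1}}{\sin(\pi D/4)}-\int\frac{d\mu^*(z')}{z_\infty-z'}. \tag{4.5}$$
We show that this convergence extends across the interface.

The function $\psi$ omits $(-\infty,0]$ on the strip. Off the real and imaginary axes it is not real, by positivity. On the imaginary axis it equals $|z|^2$. On the real axis it increases from $R^2$ as $|\xi|$ grows, by Hopf's lemma. By (4.4), then, $|\operatorname{Im}\log z|\le5\pi/4$ throughout the strip.

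The even function $\omega/\zeta$ also omits $(-\infty,0]$. For $\xi,\varphi>0$ its argument is
$$\arg\Phi-\arg z-\arg\zeta\in(-3\pi/4,\pi),$$
and the other quadrants follow by symmetry. It is positive on both axes, since $\Phi(x)>0$ for $x>R$, $y(\varphi)>0$ for $0<\varphi<\pi/4$, and $z'(0)>0$ (see appendix A).

By the theorems of Montel and Vitali, both functions in (4.5) converge locally uniformly on the whole strip. Taking boundary values of the Cauchy integral, we find
$$\frac{x(\varphi)}R\to\sqrt{\cos2\varphi},\qquad\frac{y(\varphi)}{R^{D-1}}\to\operatorname{sgn}(\varphi)\,Y\big(\sqrt{\cos2\varphi}\big), \tag{4.6}$$
with all derivatives, on compact subsets of $|\varphi|<\pi/4$.

In particular, as $\varphi\to0$ and $t\to\infty$,
$$R-x\sim R\varphi^2,\qquad y\sim\tfrac12\tau DR^{D-1}\varphi,$$
which is (1.4). In the notation of [9] this is the narrow finger with $J=2$, whatever the value of $D$. After rescaling by $\rho$, the tip region of these solutions therefore retains no information about the growth exponent.

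Equation (4.6) also controls the curvature for $|\varphi|\le\pi/8$ and large $t$. There $|x'y''-y'x''|\le CR^D$. Also $x'^2+y'^2\ge cR^{2D-2}$, because $y'\ge cR^{D-1}$ near $\varphi=0$ and $|x'|\ge cR$ elsewhere. So the curvature is at most $CR^{3-2D}$.

Appendix B shows that the curvature is bounded on the remaining arc $\pi/8\le\varphi\le\pi/4$ for large $t$. Bounded ranges of $t\geq1$ are covered by the continuity in $t$ proved in appendix A. This proves result 2.

## 5 Kesten's Bound

The following is a deterministic form of Kesten's argument [2]. We claim that any solution whose absolute curvature is at most $1/a$ at a given time obeys, at that time,
$$v_n\le\frac7{\sqrt{aR}}\quad\text{at every outermost point.} \tag{5.1}$$

We use two classical inequalities for connected $K$ [15]: $f'(\infty)\ge\operatorname{diam}K/4\ge R/4$, and $|f'(w)|\ge f'(\infty)(1-|w|^{-2})$. Integrating the second along the preimage of a shortest segment from $z$ to $K$ gives
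$$\operatorname{dist}(z,K)\ge f'(\infty)\,(e^G+e^{-G}-2)\ge\tfrac14RG(z)^2. \tag{5.2}$$

Place the outermost point at $z=R$. By the curvature bound, the arc of the interface through this point is a graph over $|y|<a$, with $x\ge R-a+\sqrt{a^2-y^2}$. Let $N$ be the part of the disc $|z-R|<a/2$ to the right of this graph.

The function $G$, extended by zero to $K$, is subharmonic. It vanishes on the graph, and by (5.2) it is at most $\sqrt{2a/R}$ on the circular part of $\partial N$. We compare it with
$$h(z)=\log\frac{|z-R+a/2|}{a/2}.$$
On $\overline N$ we have $|z-R+a|\ge a$, so $h\ge0$. On the circular part of $\partial N$ the same inequality gives $|z-R+a/2|^2\ge3a^2/8$, that is, $h\ge\frac12\log\frac32$. Hence
$$G\le\frac{2\sqrt{2a/R}}{\log(3/2)}\,h\quad\text{in }N.$$
Both sides vanish at $z=R$, where $\partial_xh=2/a$. Thus $|\nabla G(R)|\le14/\sqrt{aR}$, which is (5.1).

For fixed $a$, integrating (5.1) gives
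$$R(t)^{3/2}\le R(t_0)^{3/2}+\frac{21}{2\sqrt a}(t-t_0),$$
so $D\ge3/2$. The inequality $t\le R^2$ gives $D\le2$. Conversely, results 1 and 2 provide a solution of bounded curvature for every $D\in[3/2,2)$, and the circle has $D=2$. This proves result 3.

More generally, if the curvature is $O(R^\beta)$ with $0\le\beta<3$, then (5.1) gives $D\ge(3-\beta)/2$. Our solutions attain this value for every such $\beta$.

## 6 Stationary Distributions

### 6.1 Time Translation and Dilation

Let $\mathcal X$ be the set of interfaces whose evolution continues for all time, with the Borel structure given by the Laurent coefficients of $f$. Let $T_s$ denote evolution by a time $s\ge0$, and let $\delta_\lambda$ denote dilation by $\lambda$. Both maps are injective, and $\delta_\lambda T_s=T_{\lambda^2s}\delta_\lambda$.

A *stationary distribution of weight* $\Delta>0$ is a non-zero measure $P$ on $\mathcal X$ such that, for all Borel sets $\mathcal B$,
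$$P(T_s\mathcal B)=P(\mathcal B),\qquad P(\delta_\lambda\mathcal B)=\lambda^\Delta P(\mathcal B),\qquad P(R\le1)<\infty. \tag{6.1}$$
Such a measure has both properties required in [9], since $P(R\le r)$ is exactly proportional to $r^\Delta$.

Suppose first that $t_k=0$ for all $k\ne2$. Then $S$ is analytic in the exterior, apart from at most a simple pole at infinity. The relation $\bar f(1/w)=S(f(w))$ makes $f$ a combination of $w$, $1$ and $1/w$. So the interface is an ellipse, and it is centered because $t_1=0$.

Such ellipses grow self-similarly. On those with axis ratio below a given bound, the distribution of $t$ is locally finite and translation invariant. It is therefore a multiple of $dt$, which has weight $2$. Hence centered ellipses carry no mass unless $\Delta=2$.

For any other interface, let $k\ne2$ be the least index with $t_k\ne0$, and set
$$\ell=|t_k|^{1/(2-k)}.$$
This is a conserved length: $T_s$ leaves it unchanged and $\delta_\lambda$ multiplies it by $\lambda$.

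### 6.2 Classification

Let $\gamma=(\gamma_\sigma)_{\sigma\in I_\gamma}$ run over the maximal trajectories in $\mathcal X$ with $\ell=1$. Here $\sigma$ is the time, and $I_\gamma$ is an interval unbounded above. Write $R_\gamma(\sigma)$ for the size of $\gamma_\sigma$.

Every interface in $\mathcal X$ other than a centered ellipse is uniquely of the form $\delta_\lambda\gamma_{t/\lambda^2}$. In the coordinates $(\gamma,\lambda,t)$, evolution shifts $t$, and $\delta_\alpha$ sends $(\lambda,t)$ to $(\alpha\lambda,\alpha^2t)$. We claim that, off the centered ellipses,
$$P=n(d\gamma)\,\lambda^{\Delta-3}\,d\lambda\,dt,\qquad t/\lambda^2\in I_\gamma, \tag{6.2}$$
for some measure $n$ on trajectories.

To see this, extend $P$ to all real $t$ by stationarity. That is, assign to a set the increasing limit of the masses of its forward translates. Let $\mathcal B$ be a set of trajectories for which $M\in I_\gamma$ and $R_\gamma(M+1)\le M'$, with $M$ and $M'$ fixed. Countably many such sets cover all trajectories.

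Restrict the extended measure to $\gamma\in\mathcal B$, and project it to the half-plane of pairs $(\lambda,t)$. By (6.1), the projection is finite on the open set $1<\lambda<2$, $M<t/\lambda^2<M+1$. Shifts and dilations generate the affine group, which acts simply transitively on this half-plane. So the projection is locally finite, and after multiplication by $\lambda^{-\Delta}$ it is invariant under the group. By the uniqueness of Haar measure, this product equals $n(\mathcal B)\lambda^{-3}d\lambda\,dt$ for a constant $n(\mathcal B)$. This proves (6.2).

Substituting $t=\lambda^2\sigma$ in (6.2) and integrating over $\lambda$ gives
$$P(R\le r)=\frac{r^\Delta}\Delta\int n(d\gamma)\int_{I_\gamma}\frac{d\sigma}{R_\gamma(\sigma)^\Delta}. \tag{6.3}$$
Conversely, every non-zero $n$ for which (6.3) is finite defines a stationary distribution of weight $\Delta$. This completes the classification.

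### 6.3 Weights and Exponents

The inner integral in (6.3) must be finite for almost every trajectory. Since $R$ increases with time,
$$\frac t{2R(t)^\Delta}\le\int_{t/2}^t\frac{d\sigma}{R(\sigma)^\Delta}\longrightarrow0 .$$
So $t=o(R^\Delta)$ almost everywhere. In particular, a distribution of weight $\Delta\ne2$ gives zero mass to the trajectories on which $t$ is comparable to $R^\Delta$.

Now let $0<D<\Delta<2$, and let $n$ be a point mass at the solution of result 1, dilated so that $\ell=1$. This is possible because $t_4>0$ in (1.2). The integral in (6.3) converges at $\sigma=0$ because $R^2\ge\sigma$ and $\Delta<2$. It converges at infinity by (1.3), because $\Delta>D$. Every trajectory of the resulting distribution has growth exponent $D$. This proves result 4.

One may instead fix the small length scale and require the scaling law only for large $R$. The measure $dt$ along a single solution of result 1 is stationary, and it obeys $P(R\le r)\sim\tau r^D$. Such distributions exist for every $0<D<2$. When $D\geq3/2$, their interfaces have bounded curvature for $t\ge1$. The value $12/7$ is thus realized, and so is every value near it, whether or not it is a weight of a minimal model.

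## 7 Conclusion

We have determined the growth exponents which Laplacian growth permits under a curvature cutoff, and the stationary distributions which are covariant under dilations. The two invariance properties do not select a discrete spectrum, and the weight of a covariant distribution is only an upper bound for $D$. In our solutions the exponent is encoded in the conserved moments (1.2), as the position of a pole in the index $4j$, and it is invisible in the Korteweg-de Vries region.

The solutions do not branch, and we make no claim that they are stable. We have not computed the exponent selected by noise, nor the form factors of [9]. What the results show is that a derivation of $D\approx1.7$ needs a selection principle beyond stationarity and scaling.

## Appendix A. The Droplet: Topology, Regularity and Evolution

We prove the four properties of section 3.2. In this appendix constants may depend on $t$. We shall use the non-degeneracy estimate which is standard for obstacle problems: if $u(z_1)>0$ and the disc $|z-z_1|\le\varepsilon$ avoids $\Gamma$, then
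$$\max_{|z-z_1|=\varepsilon}u\ge\varepsilon^2. \tag{A.1}$$
It follows from the maximum principle, because $u-|z-z_1|^2$ is harmonic where $u>0$, positive at $z_1$, and non-positive where $u=0$.

**Proof of 1 and 2.** In $\Sigma\setminus K_t$, the harmonic functions $\operatorname{Im}\Psi$ and $\operatorname{Im}\Phi$ have the following boundary values:

| | on $K_t$ | on the axis | on the diagonal |
|---|---|---|---|
| $\operatorname{Im}\Psi$ | $0$ | $0$ | $m(r)$ |
| $\operatorname{Im}\Phi$ | $\operatorname{Im}z^2$ | $0$ | $b(r)$ |

Both are bounded near $e^{i\pi/4}$. Both have non-negative lower limit at infinity, since $\operatorname{Im}V,\operatorname{Im}H\ge0$ and $\operatorname{Im}(zS_-)\to0$. By the minimum principle, both are non-negative.

By (3.6), $u$ is then non-decreasing in $\theta$ on $\overline\Sigma$. So each point of $K_t\cap\overline\Sigma$ is joined to the axis by a circular arc inside $K_t$. Each point of $\Sigma\setminus K_t$ is joined to the diagonal by a circular arc outside $K_t$. Since $b>0$, it follows that $\operatorname{Im}\Phi>0$ in every component of $\Sigma\setminus K_t$.

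Hopf's lemma now gives $\Phi'(x)>0$ at every point $x>0$ outside $K_t$. Thus $x\,\partial_xu$ is strictly increasing on each gap of $K_t$ on the axis. It would vanish at both ends of a bounded gap, including one with an end at the origin. So there is no bounded gap. (This is a planar version of the Mhaskar-Saff argument for equilibrium measures on a line [13, Ch. IV].) Hence $K_t$ meets the axis in $[0,R]$, and $K_t$ is connected.

One component of $\Sigma\setminus K_t$ contains all points of $\Sigma$ which are close to $\Gamma$ or have $r>R$. In it $\operatorname{Im}\Psi>0$, because $m(r)>0$ for $r>1$.

Any other component would be bounded, and $\operatorname{Im}\Psi$ would vanish on its boundary. Then $\partial_\theta u=0$ in it. So $u$ would keep a constant positive value along a circular arc down to the axis, which forces $r>R$. This is a contradiction. Hence $\Sigma\setminus K_t$ is connected, and so is $\mathbb C\setminus K_t$.

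Finally, $\operatorname{Im}\Psi$ is non-negative in $\Sigma$ and harmonic where it is positive, so it is subharmonic. It vanishes on both sides of $\Sigma$ for $r<1$, and is therefore $O(r^4)$ near the origin. As $u=0$ on $[0,R]$, Eq. (3.6) gives $u=O(r^4)$. Taking $\varepsilon=|z_1|$ in (A.1) shows that $u$ vanishes near the origin.

**Proof of 3.** By property 2, the map $f$ exists, and it commutes with the symmetries of $K_t$. Thus $z(\zeta)=f(e^\zeta)$ maps the half-strip $\xi>0$, $0<\varphi<\pi/4$ onto $\Sigma\setminus K_t$. It maps the two horizontal edges monotonically onto the part $r>R$ of the axis and a part $r>r_0$ of the diagonal. Here $0<r_0<1$, and $K_t$ meets the diagonal in $r\le r_0$.

Let $\psi(\zeta)=\Psi(z(\zeta))$. By (3.6), $\psi-|z|^2\to0$ as $\xi\downarrow0$. So $\psi$ extends across $\xi=0$ by reflection, with positive values there. The real part of $\log z-\frac12\log\psi$ tends to zero, so $z(\zeta)$ extends analytically as well. The relations (4.4) follow.

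We use an elementary observation. Let $F$ be analytic at a point and real at that point. If $\operatorname{Im}F>0$ in a half-disc centered there, then $F'\ne0$. If $\operatorname{Im}F>0$ in a quarter-disc, then $F'$ and $F''$ do not both vanish.

*The open arc.* For $0<\varphi<\pi/4$, positivity gives
$$\frac{d}{d\varphi}|z(i\varphi)|^2=-\partial_\xi\operatorname{Im}\psi<0 .$$
So $z'\ne0$, and $|z|$ decreases strictly from $R$ to $r_0$. The open arc is therefore simple, and it avoids the diagonal. If it touched the axis, then $y(\varphi)\ge0$ would have a multiple zero. By (4.4), so would $\Phi(z(\zeta))$, contrary to the observation. Hence the open arc lies in $\Sigma$.

*The tip.* At $\zeta=0$, the function $z\omega=\Phi(z(\zeta))$ vanishes to order at most two. Since $\omega$ is odd, the order is one. Thus $z'(0)=\omega'(0)/2\ne0$, and it is positive because $z(\xi)$ increases.

*The diagonal.* The function $\psi$ is even about $\zeta_0=i\pi/4$, so the observation gives $\psi''(\zeta_0)\neq0$. As $\psi(i\varphi)$ has a minimum there, $\psi''(\zeta_0)<0$. Put $L(\xi)=\log|z(\zeta_0+\xi)|$. By (4.4),
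$$L(\xi)+L(-\xi)=\log\psi(\zeta_0+\xi),$$
so $L''(0)<0$. But $L$ increases for $\xi>0$. Hence $L'(0)>0$ and $z'(\zeta_0)\ne0$.

The eight symmetric copies of the arc therefore form an analytic Jordan curve, on which $f$ is injective with non-zero derivative.

**Proof of 4.** Let $s<t$. The function $U_t-U_s$ is non-negative and vanishes on $K_s$. It is subharmonic off $K_s$ and harmonic off $K_t$. The maximum principle gives
$$2(t-s)G_t\le U_t-U_s\le2(t-s)G_s, \tag{A.2}$$
where $G_t$ is the Green function for $K_t$.

So $u$ depends continuously on $t$, locally uniformly in $z$. For $t$ near a given $t_0$, any compact set outside $K_{t_0}$ remains outside $K_t$. By (A.1), any compact subset of the interior of $K_{t_0}$ remains inside $K_t$. By the kernel theorem, $f_t$ is continuous in $t$ on $|w|>1$.

For $t$ near $t_0$ the droplets keep a positive distance from $\Gamma$ and contain a fixed disc. The formula $z(-\zeta)=\psi(\zeta)/z(\zeta)$ therefore continues $f_t$, with uniform bounds, to a fixed annulus around the unit circle. By Vitali's theorem, $f_t$ is continuous in $t$ there too. Consequently the inverse map $w_t$ and the Schwarz function $S_t$ are analytic in a fixed annular neighborhood of $\partial K_{t_0}$, and continuous in $t$.

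Equation (A.2) now gives $\partial_tU_t=2G_t$. Since $V$ does not depend on time,
$$S_t-S_s=\int_s^t\partial_z\log w_{t'}\,dt'.$$
This holds outside the droplets, and hence throughout the neighborhood.

Let $\nu$ be the outward unit normal at a point of the interface. There $S_t'=-\bar\nu^2$ and $\partial_z\log w_t=|\nabla G|\,\bar\nu$. Apply the implicit function theorem to $\operatorname{Re}[\nu(\bar z-S_t(z))]=0$ along the normal line. It shows that the interface moves differentiably, with $2v_n=|\nabla G|$. This is (1.1).

Finally, suppose that a point $x>0$ belonged to every $K_t$. Then
$$Q(x)=U_t(x)-U_t(0)=\frac2\pi\int_{K_t}\log|1-x/z'|\,d^2z'\longrightarrow0\quad\text{as }t\to0.$$
This contradicts $Q(x)=q(x)>0$. So $R\to0$.

## Appendix B. Curvature Away from the Tips

We show that, for large $t$, the curvature on the arc $\pi/8\le\varphi\le\pi/4$ is at most $C/|z|$. This suffices, because $|z|\ge r_0(t)\ge r_0(1)>0$.

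### B.1 A Lower Bound from the Line Charge

The variable $p=\cosh2\zeta$ maps the half-strip $\xi>0$, $0<\varphi<\pi/2$ onto the upper half-plane. The arc in question lies in $0\le p\le3/4$, and the diagonal corresponds to the positive imaginary axis. Let $p=ip_1$ correspond to $z=e^{i\pi/4}$. Since $z/R\to\sqrt{\cosh2\zeta}$ for $\xi>0$, we have $p_1\to0$. We assume from now on that $p_1\le1$.

Write $\psi=\chi(p^2)$. By positivity, $\chi$ maps the upper half-plane into itself. It is real, and hence increasing, on $(-p_1^2,\infty)$, and it is positive on $[0,\infty)$. It tends to $-\infty$ at $-p_1^2$, because $V(re^{i\pi/4})\to-\infty$ as $r\uparrow1$. So it has a single zero $-p_2^2$ in this interval, with $0<p_2<p_1$.

We claim that the boundary values of $\arg\chi$ on $(-\infty,-p_2^2)$ are at least $c>0$. Between $-p_1^2$ and $-p_2^2$ they equal $\pi$. The remaining points correspond to $z=re^{i\pi/4}$ with $r>1$. There $\operatorname{Im}\Psi\ge(1-\kappa)r^2$, while by (3.3)
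$$\operatorname{Re}\Psi=-\kappa r^D\cot(\pi D/4)-H_1+zS_- .$$
On this ray $H_1$ is bounded below, since $s^2-\kappa s^D>0$ near $s=1$. With (3.5) we get $\operatorname{Re}\Psi\le Cr^2$, and the claim follows.

The Poisson representation of the bounded harmonic function $\arg\chi$ now gives, for $\sigma\ge0$,
$$(\log\chi)'(\sigma)=\frac1\pi\int_{p_2^2}^\infty\frac{\arg\chi(-s+i0)}{(s+\sigma)^2}\,ds\ge\frac c{\sigma+p_2^2}. \tag{B.1}$$

### B.2 Derivatives of the Conformal Map

Let $\Lambda(p)=\log z$. In the upper half-plane $0<\operatorname{Im}\Lambda<\pi/2$. The formula
$$\Lambda(p)=\log\chi(p^2)-\overline{\Lambda(\bar p)}$$
continues $\Lambda$ to the plane cut along the real rays $|p|\ge1$ and along $-i[p_2,\infty)$. In this domain $|\operatorname{Im}\Lambda|\le3\pi/2$.

For $0\le p\le3/4$, put $d=p+p_2$. The distance from $p$ to the cuts is at least $d/7$. Hence
$$|\Lambda''|\le C/d^2,\qquad|\Lambda'''|\le C/d^3 \tag{B.2}$$
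in the disc of radius $d/14$ around $p$.

For real $p$ we have $2\operatorname{Re}\Lambda=\log\chi(p^2)$. So (B.1) gives
$$\operatorname{Re}\Lambda'(p)\ge cp/d^2,\qquad\operatorname{Re}\Lambda''(0)\ge c/p_2^2. \tag{B.3}$$
The function $\eta\mapsto\operatorname{Re}\Lambda(i\eta)$ increases for $\eta>0$. Applying Taylor's formula to its derivative, with (B.2) and (B.3), we find
$$0\le|\Lambda'(0)|-c\,\eta/p_2^2+C\eta^2/p_2^3,\qquad0\le\eta\le p_2/14 .$$
Choosing $\eta$ to be a small fixed multiple of $p_2$ gives $|\Lambda'(0)|\ge c/p_2$.

By (B.2), the bound $|\Lambda'(p)|\ge c/d$ then holds for $0\le p\le\varepsilon p_2$, with a small fixed $\varepsilon$. For $\varepsilon p_2\le p\le3/4$ it follows from (B.3). The curvature of $z=e^{\Lambda(p)}$ is therefore at most
$$\frac1{|z|}\left(1+\frac{|\Lambda''|}{|\Lambda'|^2}\right)\le\frac C{|z|},$$
as required.
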